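\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ha}{\hat\alpha}
\newcommand{\hb}{\hat\beta}

\begin{document}

\title{Jacobi-Angelesco multiple orthogonal polynomials on an $r$-star away from the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leurs and Van Assche found the type I multiple orthogonal polynomials for the weight $|x|^\beta(1-x^r)^\alpha$ on the star joining $0$ to the $r$th roots of unity, for diagonal multi-indices and their nearest neighbors. We extend their formulas to every normal multi-index and study which multi-indices are normal. For each $\alpha$ the system is perfect for all but countably many $\beta$. It is not perfect in general: for $r\ge 8$ and $\alpha=0$ the exceptional $\beta$ are dense in $(-1,\infty)$. All multi-indices in a cone around the diagonal are normal, whatever the parameters. We obtain the limits of the recurrence coefficients and the asymptotic zero distribution for every sequence with $n_j/|\vec n|\to 1/r$.
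\end{abstract}

\noindent\textbf{AMS classification:} 33C45; 42C05; 41A21.

\section{Introduction}

Multiple orthogonal polynomials divide their orthogonality conditions among several measures $\mu_1,\ldots,\mu_r$, and they originate in Hermite-Pad\'e approximation \cite{NS}. Let $\vec n=(n_1,\ldots,n_r)$ have nonnegative integer entries and put $|\vec n|=n_1+\cdots+n_r$. The type I polynomials $A_{\vec n,j}$, with $\deg A_{\vec n,j}\le n_j-1$, solve
\begin{equation}\label{typeI}
 \sum_{j=1}^r\int x^kA_{\vec n,j}(x)\,d\mu_j(x)=\delta_{k,|\vec n|-1},\qquad 0\le k\le|\vec n|-1 .
\end{equation}
The type II polynomial $P_{\vec n}$ is monic of degree $|\vec n|$ and solves
\begin{equation}\label{typeII}
 \int x^lP(x)\,d\mu_j(x)=0,\qquad 0\le l\le n_j-1,\quad 1\le j\le r .
\end{equation}
One calls $\vec n$ \emph{normal} if the square matrix $H_{\vec n}$ of the linear system \eqref{typeI} is invertible. Equivalently, no polynomial $P\ne0$ of degree less than $|\vec n|$ satisfies \eqref{typeII}. The measures form a \emph{perfect} system if every multi-index is normal.

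Angelesco \cite{Ang} showed that positive measures on disjoint real intervals form a perfect system, and the intervals are allowed to touch \cite{KV}. For two disjoint real intervals the asymptotic behavior is known in all directions of the multi-index; see \cite{Yat} and its references. Kalyagin \cite{Kal} studied a Jacobi weight on $[-1,0]$ and $[0,1]$, and Sorokin \cite{Sor} considered classical weights on rays in the complex plane. Type I polynomials for the Legendre weight on $[-1,0]$ and $[0,1]$ were computed by Geronimo, Iliev and Van Assche \cite{GIV}.

Our setting is that of Leurs and Van Assche \cite{LVA}. Let $r\ge2$, $\omega=e^{2\pi\I/r}$, $\omega_j=\omega^{j-1}$ and $\alpha,\beta>-1$, and take
\[ d\mu_j(x)=w(x)\,dx\ \text{ on }[0,\omega_j],\qquad w(x)=|x|^\beta(1-x^r)^\alpha . \]
In \cite{LVA} the type I polynomials are found for $n\vec 1=(n,\ldots,n)$ and for $n\vec1\pm\vec e_j$, and the asymptotic zero distribution is found on the diagonal. The sequel \cite{LVA2} treats a Laguerre weight for the same multi-indices. For $\alpha=0$ the diagonal polynomials are biorthogonal Jacobi polynomials, whose strong asymptotics were obtained recently in \cite{LWZ}. For $r\ge3$ Angelesco's sign change argument does not apply, and existence is asserted in \cite{LVA} only on and next to the diagonal. The natural question is whether the system is perfect. We are not aware of an earlier answer.

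In Section \ref{sec2} we express the type I polynomials for every normal multi-index through the diagonal ones (Theorem \ref{thm:explicit}). The coefficients solve a linear system whose size depends only on the distance to the diagonal. We then show that the system is perfect for almost all parameters (Theorem \ref{thm:generic}), but not for all of them when $r\ge8$ (Theorem \ref{thm:dense}). In Section \ref{sec3} we prove normality in a cone around the diagonal which does not depend on $\alpha$ and $\beta$ (Theorem \ref{thm:cone}). We use this to extend the asymptotic results of \cite{LVA} from the diagonal to all sequences with $n_j/|\vec n|\to1/r$ (Proposition \ref{prop:rec} and Theorem \ref{thm:zeros}). Two problems are not settled here: perfectness for all parameters when $3\le r\le7$, and the zero distribution in the other directions.

\section{Type I Jacobi-Angelesco polynomials for general multi-indices}\label{sec2}

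\subsection{Explicit expression}

The diagonal polynomials of \cite{LVA} are rotated multiples of
\begin{equation}\label{pn}
 p_n(x;\alpha,\beta)=\sum_{k=0}^n\binom nk\frac{\Gamma(n+\alpha+\frac{\beta+k}r+1)}{\Gamma(n+\alpha+1)\Gamma(\frac{\beta+k}r+1)}(-1)^{n-k}x^k .
\end{equation}
Let $\nu_n(\alpha,\beta)$ be the leading coefficient. For $n\ge1$, $\alpha>-1$ and $\beta>-r$ one has
\begin{equation}\label{orth}
 \int_0^1p_n(x;\alpha,\beta)\,x^{ri-1+\beta}(1-x^r)^\alpha\,dx=0,\qquad 1\le i\le n .
\end{equation}
This is in \cite{LVA} for $\beta>-1$. In general, the integral of $p_n$ against $x^{ri-1+\beta}(1-x^r)^{\alpha+n-i}$ is a multiple of $\sum_k\binom nk(-1)^k(\frac{\beta+k}r+1)_{i-1}=0$, which is equivalent. A nonzero real polynomial satisfying \eqref{orth} changes sign at least $n$ times on $(0,1)$: otherwise, integrate it against $x^{r-1+\beta}(1-x^r)^\alpha\prod_k(x^r-x_k^r)$, where the $x_k$ are its sign changes. So all zeros of $p_n$ lie in $(0,1)$, and no nonzero complex polynomial of degree less than $n$ satisfies \eqref{orth}.

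For $1\le s\le r$ and $l\ge0$ we put
\begin{equation}\label{q}
 q_{s,l}(x)=\frac1{\nu_n(\alpha,\beta+s+l-r)}\sum_{d=0}^l\binom{n-1+l-d}{n-1}x^d\,p_n(x;\alpha,\beta+s+d-r).
\end{equation}
We also write $\ha=n+\alpha+1$, $\hb=n+\beta+1$ and
\[ M(z)=\int_0^1x^{z+\hb-1}(1-x^r)^{\ha-1}\,dx=\frac{\Gamma(\ha)\,\Gamma(\frac{\hb+z}r)}{r\,\Gamma(\ha+\frac{\hb+z}r)} . \]

\begin{theorem}\label{thm:explicit}
Let $\vec n=n\vec1+\vec k$, with $n\ge0$, all $k_j\ge0$ and $K=|\vec k|\ge1$. Then $\vec n$ is normal if and only if the $K\times K$ system
\begin{equation}\label{sys}
 \sum_{j=1}^r\sum_{l=0}^{k_j-1}\omega_j^d\,M(d+l)\,c_{j,l}=\delta_{d,K-1},\qquad 0\le d\le K-1,
\end{equation}
is nonsingular. In that case, for $n\ge1$ and with $\gamma=(|\vec n|+r\alpha+\beta)_n$,
\begin{equation}\label{A}
 A_{\vec n,j}(\omega_jx)=\frac\gamma r\sum_{i=1}^r\sum_{l=0}^{k_i-1}\frac{l!\,c_{i,l}}{(n+l)!\,\omega_i}\sum_{s=1}^r\Bigl(\frac{\omega_i}{\omega_j}\Bigr)^sq_{s,l}(x).
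\end{equation}
\end{theorem}

\begin{proof}
For $n=0$ the system \eqref{sys} is \eqref{typeI} with rescaled unknowns, so let $n\ge1$. For $0\le e\le l$ the coefficient of $x^{n+e}$ in the sum in \eqref{q} is
\[ \nu_n(\alpha,\beta+s+e-r)\sum_{d=e}^l\binom{n-1+l-d}{n-1}\binom n{d-e}(-1)^{d-e}. \]
The last sum is the coefficient of $t^{l-e}$ in $(1-t)^{-n}(1-t)^n$. Hence $q_{s,l}(x)-x^{n+l}$ has degree less than $n$. By \eqref{orth}, $q_{s,l}$ is orthogonal on $[0,1]$ to $x^{s-1+ri}w(x)$ for $0\le i\le n-1$.

Take any polynomials $A_j$ with $\deg A_j<n_j$, and define numbers $c_{j,l}$ and polynomials $B_s$ by
\[ \frac{d^n}{dx^n}\bigl[A_j(\omega_jx)\bigr]=\frac\gamma{\omega_j}\sum_{l=0}^{k_j-1}c_{j,l}x^l,\qquad B_s(x)=\sum_{j=1}^r\omega_j^sA_j(\omega_jx). \]
The first $rn$ conditions in \eqref{typeI} say that $\int_0^1x^{s-1+ri}B_s(x)w(x)\,dx=0$ for $0\le i\le n-1$ and $1\le s\le r$. No nonzero polynomial of degree less than $n$ has this orthogonality, so these conditions hold if and only if
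\[ B_s=\gamma\sum_{i=1}^r\sum_{l=0}^{k_i-1}\frac{l!}{(n+l)!}\,\omega_i^{s-1}c_{i,l}\,q_{s,l},\qquad 1\le s\le r . \]
By discrete Fourier inversion this is \eqref{A}.

For the other $K$ conditions we use the classical Rodrigues device (see \cite{Kal,Sor,LVA}). The function
\begin{equation}\label{T}
 T_d(x)=\frac{(-1)^n}{w(x)}\frac{d^n}{dx^n}\bigl[x^{n+d}(1-x^r)^nw(x)\bigr]
\end{equation}
is the same polynomial on every ray. It has degree $rn+d$, and its leading coefficient $(rn+d+r\alpha+\beta+1)_n$ is positive and equals $\gamma$ for $d=K-1$. Integrating by parts $n$ times gives
\[ \sum_{j=1}^r\int_0^{\omega_j}T_dA_jw\,dx=\gamma\sum_{j=1}^r\sum_{l=0}^{k_j-1}\omega_j^dM(d+l)c_{j,l}. \]
Given the first $rn$ conditions, the remaining ones are therefore equivalent to \eqref{sys}.
\end{proof}

When $\vec k$ consists of zeros and ones, \eqref{sys} is a Vandermonde system, which gives the following.

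\begin{corollary}\label{cor:band}
Every multi-index with $\max_jn_j-\min_jn_j\le1$ is normal. If $\vec k=\sum_{j\in J}\vec e_j$, then
\[ \frac1{c_{j,0}}=M(|J|-1)\prod_{i\in J\setminus\{j\}}(\omega_j-\omega_i),\qquad j\in J . \]
\end{corollary}

Theorems 3.1, 3.2 and 3.3 of \cite{LVA} are the cases $|J|=r$, $1$ and $r-1$. We will see below that for $r\ge22$ the bound $1$ cannot be replaced by $2$.

\subsection{Normality for almost all parameters}

Let $E_\alpha$ be the set of $\beta>-1$ for which the system is not perfect.

\begin{theorem}\label{thm:generic}
For every $\alpha>-1$ the set $E_\alpha$ is at most countable. If $\alpha$ is an integer, then $E_\alpha$ contains only algebraic numbers.
\end{theorem}

\begin{proof}
Fix $\vec n$ and let $N=|\vec n|$. Multilinearity and the Vandermonde determinant give, as for real Angelesco systems \cite[Thm.~3.3]{KV},
\[ \det H_{\vec n}=C\int_{[0,1]^N}\prod_{i<j}\prod_{a,b}(\omega_jt_{j,b}-\omega_it_{i,a})\;\prod_{j,a}t_{j,a}^\beta\;d\lambda(t). \]
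Here $1\le a\le n_j$ in $t_{j,a}$, the constant $C$ is nonzero, and
\[ d\lambda(t)=\prod_j\prod_{a<b}(t_{j,b}-t_{j,a})^2\prod_{j,a}(1-t_{j,a}^r)^\alpha\,dt_{j,a}. \]
The support of the positive measure $\lambda$ is the whole cube. As $\beta\to\infty$, the measure $\prod t_{j,a}^\beta\,d\lambda$, normalized to mass one, therefore converges weakly to the point mass at $(1,\ldots,1)$. The first product in the integral does not vanish at that point, so $\det H_{\vec n}\ne0$ for large $\beta$. The determinant is analytic for $\Re\beta>-1$, hence has at most countably many zeros. For integer $\alpha$ it is a rational function of $\beta$ with coefficients in $\mathbb Q(\omega)$.
\end{proof}

\subsection{Multi-indices which are not normal}

For $\alpha=0$ the weight is $|x|^\beta$, and we can apply a Rodrigues formula to a subset of the rays, taking $n_j=0$ on the others.

\begin{lemma}\label{lem:res}
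Consider the weight $|x|^\beta$ on $[0,z_1],\ldots,[0,z_p]$, where the $z_j\ne-1$ are distinct points of the unit circle. Let $m\ge1$ and $V(x)=x^{m+\beta}\prod_j(x-z_j)^m$, with the principal branch. If $J\subset\{1,\ldots,p\}$ and
\[ \det\Bigl(\Res_{x=z_h}\frac{x^i}{V(x)}\Bigr)_{h\in J,\ 0\le i<|J|}=0, \]
then the multi-index with $n_j=m-1$ for $j\in J$ and $n_j=m$ for $j\notin J$ is not normal.
\end{lemma}

\begin{proof}
On each ray we may replace $|x|^\beta$ by $x^\beta$. Let $S_h$ be the principal part of $1/V$ at $z_h$. Then $VS_h$ is $x^{m+\beta}$ times a polynomial of degree less than $pm$, and $VS_h=\delta_{j,h}+\mathcal O((x-z_j)^m)$ near $z_j$. So $P_h=x^{-\beta}(VS_h)^{(m)}$ is a polynomial of degree less than $pm$, and integration by parts gives
\begin{equation}\label{Ph}
 \int_0^{z_j}x^lP_h(x)x^\beta\,dx=(-1)^{m-1}(m-1)!\,\delta_{j,h}\,\delta_{l,m-1},\qquad 0\le l\le m-1 .
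\end{equation}
Near infinity $S_h(x)=\sum_{i\ge0}x^{-i-1}\Res_{y=z_h}y^i/V(y)$. By assumption, a nontrivial combination of the $S_h$, $h\in J$, is $\mathcal O(x^{-|J|-1})$. The same combination of the $P_h$ has degree less than $pm-|J|$. By \eqref{Ph} it is nonzero and satisfies \eqref{typeII}.
\end{proof}

Take the three rays through $\bar z,1,z$, and let $J$ consist of the middle one. Put $\kappa=|1-z|^2$, $\sigma=3-\kappa$ and
\[ f(x)=x(1-x)(x-z)(x-\bar z)=x-\sigma x^2+\sigma x^3-x^4 . \]
Then $(m,m-1,m)$ is not normal whenever $\beta$ is a zero of the real polynomial
\[ C_m(\beta)=\Res_{x=1}\,x^{-\beta}f(x)^{-m}. \]
Since $f(1-u)=\kappa u(1-u)^2\bigl(1+\frac{u^2}{\kappa(1-u)}\bigr)$, we find that $C_3(\beta)$ is a nonzero multiple of
\begin{equation}\label{C3}
 (\beta+6)(\beta+7)-6/\kappa .
\end{equation}
With $z=\omega$ this shows that for $r\ge14$ the multi-index $(3,2,3,0,\ldots,0)$ is not normal for some $\beta>-1$.

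For a second example, rotate four consecutive rays to $e^{\pm\I\theta},e^{\pm3\I\theta}$ with $\theta=\pi/r$. Let $m=2$ and let $J$ be the inner pair. At $e^{\I\theta}$ the quotient of the residues of $x/V$ and $1/V$ is
\[ e^{\I\theta}\Bigl(1-\frac1{\beta+5-\I\cot2\theta}\Bigr), \]
and the determinant vanishes when this number is real. Thus $(2,1,1,2,0,\ldots,0)$ is not normal if $(\beta+4)(\beta+5)=\cos2\theta/\sin^22\theta$. This equation has a solution $\beta>-1$ for $r\ge22$.

The next theorem shows that such failures are not rare.

\begin{theorem}\label{thm:dense}
\textup{(a)} For every $r\ge8$ the set $E_0$ is dense in $(-1,\infty)$.

\textup{(b)} Given $\alpha>-1$ and an open interval in $(-1,\infty)$, the set $E_\alpha$ meets this interval for all sufficiently large $r$.
\end{theorem}

\begin{proof}
(a) If $8$ divides $r$, then the $r$-star contains the $8$-star, with the same weight. So we may assume that $r$ is not of the form $3\cdot2^k$ with $k\ge3$. Take $z=\omega$, and let $x(t)$ be the branch of the inverse of $f$ with $x(0)=1$. The substitution $t=f(x)$ shows that $C_m(\beta)$ is the coefficient of $t^{m-1}$ in $x(t)^{-\beta}x'(t)$. Note that $x(t)$ does not vanish, because $f(0)=0$ and $x(0)=1$.

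By Lemma \ref{lem:f} below, the only singularities on the circle of convergence are $\tau$ and $\bar\tau$. Near $\tau$ one has $x(t)=\xi+c(1-t/\tau)^{1/2}+\cdots$, with $c\ne0$ and $\xi$ not real. Darboux's method \cite[Ch.~VI]{FS} gives, for fixed $\beta$ and $m\to\infty$,
\[ C_m(\beta)=-\frac{|c|\,|\xi|^{-\beta}}{|\tau|^m\sqrt{\pi m}}\Bigl(\cos(m\arg\tau+\beta\arg\xi-\arg c)+o(1)\Bigr). \]
The same lemma says that $(\arg\tau)/\pi$ is irrational. Given $\beta_0>-1$, there is hence a sequence of $m$ along which the cosine tends to $\sin((\beta-\beta_0)\arg\xi)$ for every $\beta$. For each small $\epsilon>0$, some $C_m$ then changes sign between $\beta_0-\epsilon$ and $\beta_0+\epsilon$.

(b) Take $\beta_0$ in the interval and choose $z$ on the unit circle so that \eqref{C3} vanishes at $\beta_0$. For the weight $|x|^\beta$ on the rays through $\bar z,1,z$ the multi-index $(3,3,3)$ is normal. Indeed, suppose that $P$ has degree at most $8$ and satisfies \eqref{typeII}. The threefold primitive of $x^\beta P$ from $0$ is $x^{\beta+3}$ times a polynomial of degree at most $8$ with three triple zeros, so $P=0$. Thus \eqref{Ph}, with $m=3$ and $z_h=1$, determines $P_h$. Its coefficient of $x^8$ is $-(\beta+9)_3C_3(\beta)$, which changes sign at $\beta_0$.

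Now choose $r$th roots of unity $z_r\to z$. As $r\to\infty$, the moments of $w$ on the rays through $\bar z_r,1,z_r$ converge to those of $|x|^\beta$ on the limiting rays, uniformly for $\beta$ near $\beta_0$. For large $r$ and such $\beta$, the conditions \eqref{Ph} with $w$ in place of $x^\beta$ therefore determine a unique polynomial of degree at most $8$. It is real by symmetry and continuous in $\beta$, and its coefficient of $x^8$ still changes sign near $\beta_0$. Where this coefficient vanishes, $(3,2,3)$ is not normal.
\end{proof}

It remains to prove the facts about $f$ used in part (a).

\begin{lemma}\label{lem:f}
Let $r\ge8$ and $z=\omega$. Then $f$ has two simple nonreal critical points $\xi,\bar\xi$, and $\tau=f(\xi)$ is not real. The Taylor series of $x(t)$ at $0$ has radius of convergence $|\tau|$, and its only singularities on the circle of convergence are square root branch points at $\tau$ and $\bar\tau$, where $x(t)$ tends to $\xi$ and $\bar\xi$. If $r$ is not of the form $3\cdot2^k$ with $k\ge3$, then $\tau/\bar\tau$ is not a root of unity.
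\end{lemma}

\begin{proof}
The reciprocals of the critical points are the zeros of
\[ \phi(y)=y^3-2\sigma y^2+3\sigma y-4 . \]
With $u=\sigma-2\in(0,1)$, the discriminant of $\phi$ is $4(\sigma-3)(9u^3+22u^2-8u+4)<0$. So there is one real critical point $x_0$, at which $f$ attains its maximum on $[0,1]$, and there is a nonreal pair $\xi,\bar\xi$.

Computing the discriminant of $f$ from its zeros and from its critical values gives
\[ f(x_0)\,|\tau|^2=\kappa^3(4-\kappa)/256 . \]
Moreover $f(x_0)/\kappa\ge f(1/3)/\kappa=(8/\kappa+6)/81$. For $r\ge9$ we have $\kappa<1/2$, so this exceeds $1/4$. For $r=8$ we have $\kappa=2-\sqrt2$, so it exceeds $0.24$, and $0.24^3>3.5/256>(4-\kappa)/256$. In both cases $f(x_0)^3>f(x_0)|\tau|^2$, that is, $|\tau|<f(x_0)$.

The set $\{|f|<f(x_0)\}$ thus contains exactly two critical points. Its components are simply connected, so by the Riemann-Hurwitz formula there are two of them. The expansion
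\[ \frac x{f(x)}=\sum_{k=0}^\infty\frac{\sin\frac{(k+1)\pi}r\,\sin\frac{(k+2)\pi}r}{\sin\frac\pi r\,\sin\frac{2\pi}r}\,x^k \]
has nonnegative coefficients, so $|f(x)|\ge f(x_0)$ on the circle $|x|=x_0$. Hence one component contains $0$ and the other contains $1,\omega,\bar\omega$. If $x(t)$ were analytic for $|t|<f(x_0)$, then $x(f(y))=y$ would hold on the second component, which is impossible because $f$ is not injective there. Singularities occur only at critical values, so the radius of convergence is $|\tau|$, and $x(t)$ tends to $\xi$ or $\bar\xi$ at a singular point of the circle. Since $x(\bar t)=\overline{x(t)}$, that point is not real, and both $\tau$ and $\bar\tau$ are singular.

For the last statement, first let $r=12$. Then $\sigma=1+\sqrt3$, and modulo $\sqrt3$ the cubic $\phi$ becomes $y^3+y^2-1$, which has no zero in $\mathbb F_3$. So $\phi$ is irreducible over $\mathbb Q(\sqrt3)$, and some automorphism over this field permutes the critical points cyclically. It sends $\tau/\bar\tau$ to a number of modulus $(f(x_0)/|\tau|)^{\pm1}\ne1$.

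In the remaining cases $\sigma=\omega^{-1}(1-\omega^3)/(1-\omega)$ is a unit at all primes above $2$, because either $r$ is a power of $2$ or the order of $\omega^3$ is not. All conjugates of $\sigma$ lie in $(-1,3)$. For $\sigma$ in this interval one has $\phi(y)>(y-1)^2(y-4)\ge0$ for $y\ge4$, and $\phi(y)<y^3+2y^2-3y-4<0$ for $y\le-4$. Also $\phi(1)<0$, so one zero lies in $(1,4)$, and nonreal zeros have modulus less than $2$. All conjugates of the algebraic integer $y_0=1/x_0$ thus have modulus less than $4$, and $y_0/4$ is not an algebraic integer.

Hence there is a valuation $v$ of $\overline{\mathbb Q}$ with $v(2)=1$ and $v(y_0)<2$. By the Newton polygon, the zeros of $\phi$ have valuations $2,0,0$. So one of $1/\xi,1/\bar\xi$ has valuation $2$ and the other has valuation $0$. From $f(1/y)=(y^3-\sigma y^2+\sigma y-1)/y^4$ we see that one of $\tau,\bar\tau$ has valuation $-8$ and the other has nonnegative valuation. Their quotient is not a root of unity.
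\end{proof}

\section{Type I Jacobi-Angelesco polynomials in a cone around the diagonal}\label{sec3}

\subsection{Normality}

The exceptional parameters have no effect in a cone around the diagonal. We have not tried to optimize the constant.

\begin{theorem}\label{thm:cone}
Let $\alpha,\beta>-1$ and $\vec n=n\vec1+\vec k$ as in Theorem \ref{thm:explicit}. If
\begin{equation}\label{cone}
 K\le10^{-8}\min\Bigl(n+\alpha+1,\ \frac{n+\beta+1}r\Bigr),
\end{equation}
then $\vec n$ is normal. In particular, every multi-index with $\max_jn_j\le(1+10^{-8}r^{-2})\min_jn_j$ is normal for all $\alpha,\beta>-1$.
\end{theorem}

We solve \eqref{sys} by Gaussian elimination, arranged like Rutishauser's qd algorithm, but with the row and column indices as complex variables. Each step loses a derivative. We control this loss on shrinking discs, an idea borrowed from proofs of the Cauchy-Kovalevskaya theorem (see \cite{Wal}). Assume \eqref{cone} and put
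\[ R=\frac\hb{100},\qquad \varrho=\frac{M(1)}{M(0)},\qquad g(z)=\frac{M(z+1)}{\varrho M(z)},\qquad \eta=Rg'(0). \]

\begin{lemma}\label{lem:g}
One has $2500K/R\le\eta\le1/(50r)$, and $|Rg'(z)-\eta|\le\eta/10$ for $|z|\le2R$.
\end{lemma}

\begin{proof}
The series for $(\log\Gamma)'''$ gives
\begin{equation}\label{logg}
 \frac{g'(z)}{g(z)}=\frac2r\int_0^{1/r}\!\!\int_0^{\ha}\sum_{k=0}^\infty\Bigl(\frac{\hb+z}r+t+v+k\Bigr)^{-3}dv\,dt .
\end{equation}
We have $g(0)=1$ and $\hb\ge10^8r$. The inequalities $2\sum_k(y+k)^{-3}\ge y^{-2}$ and $\sum_k(y+k)^{-2}\le y^{-1}+y^{-2}$ yield
\[ \frac{\min(\ha,\hb/r)}{4\hb^2}\le\frac{\ha}{(\hb+1)(\hb+1+r\ha)}\le g'(0)\le\frac1{r\hb}+\frac1{\hb^2}\le\frac2{r\hb}, \]
and the bounds for $\eta$ follow. For $|z|\le\hb/50$ each term in \eqref{logg} differs from its value at $z=0$ by a relative error of at most $0.98^{-3}-1<1/16$. Hence $|\log g(z)|\le17\eta/8$ and $|g(z)-1|\le1/40$. Finally $|g'(z)/g'(0)-1|\le\frac{17}{16}\cdot\frac{41}{40}-1<\frac1{10}$.
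\end{proof}

Let $\mathcal B$ be the Banach algebra of functions $\varphi(i,u)$, with $1\le i\le r$ and $|u|\le R$, which are continuous in $u$ and analytic for $|u|<R$, with the maximum norm. List the $K$ pairs $(j,l)$ with $0\le l<k_j$ in any order as $\zeta_0,\ldots,\zeta_{K-1}$. For $\zeta_m=(j,l)$ we define
\[ \theta_m(i,u)=\begin{cases}(u-l)/R,&i=j,\\1,&i\ne j,\end{cases}\qquad L_m\varphi=\frac{\varphi-\varphi(\zeta_m)}{\theta_m}. \]
Since $l<R/2$, the maximum principle gives $\|L_m\|\le4$. Define $\mathcal B$-valued functions of a complex variable $s$ by $\rho_0(s;i,u)=\omega_ig(s+u)$ and
\begin{equation}\label{qd}
 h_m(s)=L_m\rho_m(s),\qquad \rho_{m+1}(s)=\rho_m(s)\frac{h_m(s+1)}{h_m(s)} .
\end{equation}
Put $\lambda=500/\eta$ and $D_m(s)=R-\lambda m-|s|$. Lemma \ref{lem:g} gives $\lambda K\le R/5$, so $D_m(s)>0$ for $m\le K$ and $|s|<4R/5$.

\begin{lemma}\label{lem:CK}
For $0\le m\le K$ the function $\rho_m$ is well defined and analytic on the disc $D_m(s)>0$, where it satisfies
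\begin{equation}\label{ind}
 \|\rho_m(s)-\rho_0(s)\|\le\frac\eta{10},\qquad \|\rho_m'(s)\|\le\frac{2\eta}{\sqrt{RD_m(s)}} .
\end{equation}
For $m<K$ one has $\eta/2\le|h_m(s;i,u)|\le5$ on this disc, and
\begin{equation}\label{step}
 \|\rho_{m+1}(s)-\rho_m(s)\|\le\frac{25}{\sqrt{RD_m(s)}}\qquad\text{if }D_m(s)\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:g} gives $\|\rho_0'\|\le1.1\eta/R$ for $|s|<R$, and $|g(z)-1|\le2.2\eta$ for $|z|\le2R$. In particular \eqref{ind} holds for $m=0$. We also have $|L_m\rho_0(s;i,u)|\ge0.9\eta$. Indeed, let $\zeta_m=(j,l)$. For $i=j$ this quantity is the modulus of an average of $Rg'$ over a segment. For $i\ne j$ it is at least $|\omega_i-\omega_j|-4.4\eta\ge4/r-4.4\eta$.

Suppose that \eqref{ind} holds for some $m<K$. Then $\|\rho_m\|\le1.1$, so $|h_m|\le5$, and $|h_m|\ge0.9\eta-0.4\eta=\eta/2$. Thus
\[ \rho_{m+1}(s)-\rho_m(s)=\frac{\rho_m(s)}{h_m(s)}\,L_m\bigl(\rho_m(s+1)-\rho_m(s)\bigr) \]
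is analytic for $D_m(s)>1$. If $D_m(s)\ge2$, then $D_m\ge D_m(s)/2$ on $[s,s+1]$. The norm is then at most $1.1\cdot(2/\eta)\cdot4\cdot2\sqrt2\,\eta/\sqrt{RD_m(s)}$, which gives \eqref{step}. If $D_m(s)\ge4$, Cauchy's estimate on the circle of radius $D_m(s)/2$ around $s$ gives
\[ \|\rho_{m+1}'(s)-\rho_m'(s)\|\le75R^{-1/2}D_m(s)^{-3/2}. \]

Now suppose that \eqref{ind} holds for all indices less than $m$, and let $D_m(s)>0$. For $k<m$ we have $D_k(s)=D_m(s)+\lambda(m-k)\ge4$. Summing the last two estimates and comparing with integrals, we find
\[ \|\rho_m-\rho_0\|\le\frac{25}{\lambda\sqrt R}\int_0^R\frac{dy}{\sqrt y}=\frac\eta{10}, \]
\[ \|\rho_m'\|\le\frac{1.1\eta}R+\frac{75}{\lambda\sqrt R}\int_{D_m}^\infty\frac{dy}{y^{3/2}}\le\frac{1.4\eta}{\sqrt{RD_m}} . \]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
For integers $s\ge0$ with $s+m\le K$ define $F_m(s)\in\mathcal B$ by
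\[ F_0(s;i,u)=\omega_i^s\varrho^{-s}M(s+u),\qquad F_{m+1}(s)=h_m(s)F_m(s). \]
From \eqref{qd} we get $F_m(s+1)=\rho_m(s)F_m(s)$ by induction, and hence
\begin{equation}\label{elim}
 \theta_mF_{m+1}(s)=F_m(s+1)-\rho_m(s;\zeta_m)F_m(s).
\end{equation}
It follows that
\[ G_m:=\theta_0\cdots\theta_{m-1}F_m(0) \]
equals $F_0(m)$ plus a linear combination of $F_0(0),\ldots,F_0(m-1)$ with constant coefficients. The values of $\varrho^dF_0(d)$ at $\zeta_0,\ldots,\zeta_{K-1}$ form row $d$ of \eqref{sys}. The function $G_m$ vanishes at $\zeta_0,\ldots,\zeta_{m-1}$, and by Lemma \ref{lem:CK} it does not vanish at $\zeta_m$. So row operations bring \eqref{sys} to triangular form with nonzero diagonal, and $\vec n$ is normal by Theorem \ref{thm:explicit}. For the second statement take $n=\min_jn_j$; the diagonal itself is covered by Corollary \ref{cor:band}.
\end{proof}

The last row of the triangular system gives a product formula. If $\zeta_{K-1}=(j,l)$, then
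\begin{equation}\label{prod}
 \frac1{c_{j,l}}=\varrho^{K-1}M(l)\prod_{m=0}^{K-2}h_m(0;j,l)\prod_{\substack{0\le l'<k_j\\ l'\ne l}}\frac{l-l'}R .
\end{equation}
Since any pair can be listed last, this applies to every $c_{j,l}$.

\subsection{Recurrence relation}

From now on $\alpha,\beta>-1$ are fixed, and $\vec n$ runs through a sequence with
\begin{equation}\label{seq}
 |\vec n|\to\infty,\qquad n_j/|\vec n|\to1/r,\quad 1\le j\le r .
\end{equation}
We take $n=\min_jn_j-1$, so that all $k_j\ge1$ and $K=o(n)$. By Theorem \ref{thm:cone}, $\vec n$ and its neighbors are eventually normal. Stirling's formula and \eqref{logg} give
\begin{equation}\label{lim}
 \varrho\to(r+1)^{-1/r},\qquad \frac{n\eta}R\to\frac1{r+1}.
\end{equation}
In particular $\eta$ has a positive limit. The nearest neighbor recurrence relations \cite{VA} are
\[ xP_{\vec n}=P_{\vec n+\vec e_j}+b_{\vec n,j}P_{\vec n}+\sum_{i=1}^ra_{\vec n,i}P_{\vec n-\vec e_i}, \]
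and the same coefficients appear in the recurrence relations for type I. The following limits were found next to the diagonal in \cite[\S3.2]{LVA}.

\begin{proposition}\label{prop:rec}
Along every sequence satisfying \eqref{seq},
\[ a_{\vec n,j}\to\frac{r\,\omega_j^2}{(r+1)^{2+2/r}},\qquad b_{\vec n,j}\to\frac{r\,\omega_j}{(r+1)^{1+1/r}} . \]
\end{proposition}

\begin{proof}
List the pairs for $\vec k+\vec e_j$ so that $\zeta_{K-1}=(j,k_j-1)$ and $\zeta_K=(j,k_j)$. For $|s|\le R/2$, Lemma \ref{lem:CK} gives $\|\rho_m-\rho_0\|=\mathcal O(K/n)$ and $\|\rho_m'\|=\mathcal O(1/n)$. Put
\[ t_{\vec n}=\frac{|\vec n|+r\alpha+\beta}{|\vec n|+n+r\alpha+\beta}, \]
which tends to $r/(r+1)$.

The coefficient $a_{\vec n,j}$ is the quotient of the leading coefficients of $A_{\vec n,j}$ and $A_{\vec n+\vec e_j,j}$ \cite[\S3.2]{LVA}. By \eqref{A} and \eqref{prod},
\[ a_{\vec n,j}=\omega_jt_{\vec n}\,\frac{n_j}R\,\varrho^2g(k_j-1)\,h_{K-1}(0;\zeta_K)\prod_{m=0}^{K-2}\frac{h_m(0;\zeta_K)}{h_m(0;\zeta_{K-1})}. \]
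By Cauchy's estimate in $u$, each factor of the product is $1+\mathcal O(1/n)$. Furthermore $g(k_j-1)\to1$ and
\[ h_{K-1}(0;\zeta_K)=\omega_jR\bigl(g(k_j)-g(k_j-1)\bigr)+\mathcal O(K/n)=\omega_j\eta+o(1). \]
The first limit now follows from \eqref{lim}.

Next write $G_K=\sum_{d=0}^K\pi_dF_0(d)$. By \eqref{elim}, $\pi_K=1$ and $\pi_{K-1}=-\sum_{m<K}\rho_m(K-1-m;\zeta_m)$. Since $G_K$ vanishes at $\zeta_0,\ldots,\zeta_{K-1}$, integration by parts shows that $\sum_d\pi_d\varrho^{-d}T_d$ satisfies \eqref{typeII}, so it is a multiple of $P_{\vec n}$. The polynomial $T_d$ in \eqref{T} contains only powers congruent to $d$ modulo $r$. The sum of the zeros of $P_{\vec n}$ is therefore
\[ \Sigma_{\vec n}=\varrho\,t_{\vec n}\sum_{m=0}^{K-1}\rho_m(K-1-m;\zeta_m). \]
We have $b_{\vec n,j}=\Sigma_{\vec n+\vec e_j}-\Sigma_{\vec n}$. In passing to $\vec n+\vec e_j$, the factor $t_{\vec n}$ and each of the $K$ terms change by $\mathcal O(1/n)$, and the term $\rho_K(0;\zeta_K)=\omega_j+o(1)$ is added. This gives the second limit.
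\end{proof}

\subsection{Asymptotic zero behavior}

We use the following result \cite[Thm.~3.9]{LVA}. For fixed $\alpha,\beta>-1$ the normalized zero counting measures of $p_n(x;\alpha,\beta)$ converge weakly to a probability measure $u_r(x)\,dx$ on $[0,1]$. It is the image of the uniform distribution on $0<\theta<\pi/(r+1)$ under
\[ x^r=\frac{r^r}{(r+1)^{r+1}}\,\frac{\sin^{r+1}(r+1)\theta}{\sin\theta\,\sin^rr\theta}. \]
Off the diagonal the polynomials $A_{\vec n,j}(\omega_jx)$ have complex coefficients in general, so we work with subharmonic functions instead of real zeros.

\begin{theorem}\label{thm:zeros}
Let $\alpha,\beta>-1$. Along every sequence satisfying \eqref{seq}, the polynomial $A_{\vec n,j}$ eventually exists and has degree exactly $n_j-1$. The normalized zero counting measures of $A_{\vec n,j}(\omega_jx)$ converge weakly to $u_r(x)\,dx$, for each $1\le j\le r$.
\end{theorem}

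\begin{proof}
We first estimate the factors in \eqref{prod}. By Lemmas \ref{lem:g} and \ref{lem:CK} and by \eqref{lim}, the factors $\varrho^{K-1}$, $M(l)/M(0)$ and $\prod_m|h_m|$ lie between $e^{-CK}$ and $e^{CK}$ for some constant $C$. The modulus of the last product lies between $(k_j-1)!/(2R)^{k_j-1}=e^{-o(n)}$ and $1$. So, uniformly in $j$ and $l$,
\begin{equation}\label{csize}
 \log\bigl|M(0)c_{j,l}\bigr|=o(n).
\end{equation}
In particular $c_{j,k_j-1}\ne0$, which gives the degree.

Let $U(x)=\int_0^1\log|x-t|\,u_r(t)\,dt$. The polynomials in \eqref{q} have parameters $\beta'$ with $\beta+1-r\le\beta'\le\beta+K$. The function $\log\Gamma(z+n+\alpha)-\log\Gamma(z)$ is increasing and concave for $z>0$. By Stirling's formula it increases by $o(n)$ over an interval of length $o(n)$ starting at $(\beta+1)/r$, and by concavity the same holds further to the right. Corresponding coefficients of $p_n(x;\alpha,\beta')$ and $p_n(x;\alpha,\beta)$ thus agree up to positive factors $e^{o(n)}$, uniformly. The coefficients alternate in sign, so for $x<0$
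\begin{equation}\label{U}
 \frac1n\log\Bigl|\frac{p_n(x;\alpha,\beta')}{\nu_n(\alpha,\beta')}\Bigr|\to U(x).
\end{equation}
All zeros lie in $(0,1)$, and a probability measure on $[0,1]$ is determined by its logarithmic potential on the negative axis. Hence \eqref{U} holds locally uniformly in $\mathbb C\setminus[0,1]$, uniformly in $\beta'$.

Let $\hat A$ be the monic multiple of $A_{\vec n,j}(\omega_jx)$. From \eqref{q}, \eqref{A}, \eqref{csize} and $\binom{n+K}K=e^{o(n)}$ we obtain
\[ |\hat A(x)|\le e^{o(n)}\max(1,|x|)^K\max_{\beta'}\Bigl|\frac{p_n(x;\alpha,\beta')}{\nu_n(\alpha,\beta')}\Bigr|,\qquad x\in\mathbb C . \]
The subharmonic functions $v_{\vec n}=(n_j-1)^{-1}\log|\hat A|$ are therefore locally uniformly bounded above in $\mathbb C$, and $\limsup v_{\vec n}\le U$ outside $[0,1]$. Since $\hat A$ is monic, Jensen's formula shows that the mean of $v_{\vec n}$ over $|x|=t$ is at least $\log t$. For $t>1$ this is the mean of $U$.

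By the compactness theorem for subharmonic functions \cite[Thm.~4.1.9]{Hor}, every subsequence has a further subsequence converging in $L^1_{\mathrm{loc}}(\mathbb C)$ to a subharmonic function $v$. We have $v\le U$ outside $[0,1]$, while the integral of $v$ over $2<|x|<3$ is at least that of $U$. So the subharmonic function $v-U$ attains its maximum $0$ in the connected set $\mathbb C\setminus[0,1]$, and $v=U$ there. Thus $v_{\vec n}\to U$ in $L^1_{\mathrm{loc}}(\mathbb C)$. Taking Laplacians shows that the zero counting measures converge vaguely to $u_r(x)\,dx$. This is a probability measure, so the convergence is weak.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ang} A. Angelesco, \textit{Sur deux extensions des fractions continues alg\'ebriques}, C. R. Acad. Sci. Paris \textbf{168} (1919), 262--265.
\bibitem{FS} P. Flajolet, R. Sedgewick, \textit{Analytic Combinatorics}, Cambridge University Press, 2009.
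\bibitem{GIV} J.S. Geronimo, P. Iliev, W. Van Assche, \textit{Alpert multiwavelets and Legendre-Angelesco multiple orthogonal polynomials}, SIAM J. Math. Anal. \textbf{49} (2017), 626--645.
\bibitem{Hor} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{Kal} V.A. Kalyagin, \textit{A class of polynomials determined by two orthogonality relations}, Math. USSR Sbornik \textbf{38} (1981), 563--580.
\bibitem{KV} R. Kozhan, M. Vaktn\"as, \textit{Zeros of multiple orthogonal polynomials: location and interlacing}, arXiv:2503.15122.
\bibitem{LVA} M. Leurs, W. Van Assche, \textit{Jacobi-Angelesco multiple orthogonal polynomials on an $r$-star}, Constr. Approx. \textbf{51} (2020), 353--381. The numbering cited is that of arXiv:1804.07512.
\bibitem{LVA2} M. Leurs, W. Van Assche, \textit{Laguerre-Angelesco multiple orthogonal polynomials on an $r$-star}, arXiv:1902.09540.
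\bibitem{LWZ} Z. Lin, K. Wang, Z. Zheng, \textit{Darboux-type formula for Jacobi biorthogonal polynomials}, arXiv:2605.14669.
\bibitem{NS} E.M. Nikishin, V.N. Sorokin, \textit{Rational Approximations and Orthogonality}, Amer. Math. Soc., Providence, RI, 1991.
\bibitem{Sor} V.N. Sorokin, \textit{Generalization of classical orthogonal polynomials and convergence of simultaneous Pad\'e approximants}, J. Soviet Math. \textbf{45} (1989), 1461--1499.
\bibitem{VA} W. Van Assche, \textit{Nearest neighbor recurrence relations for multiple orthogonal polynomials}, J. Approx. Theory \textbf{163} (2011), 1427--1448.
\bibitem{Wal} W. Walter, \textit{An elementary proof of the Cauchy-Kowalevsky theorem}, Amer. Math. Monthly \textbf{92} (1985), 115--126.
\bibitem{Yat} M.L. Yattselev, \textit{Uniformity of strong asymptotics in Angelesco systems}, arXiv:2411.04206.
\end{thebibliography}
\end{document}
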